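\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Rosser provability and diagonally closed modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{{\sf PA}}
\newcommand{\PL}{{\sf PL}}
\newcommand{\Pro}{{\sf Pr}_T}
\newcommand{\PR}{{\sf Pr}^R_T}
\newcommand{\PRg}{{\sf Pr}^R_g}
\newcommand{\Prf}{{\sf Prf}}
\newcommand{\Proof}{{\sf Proof}_T}
\newcommand{\Prov}{{\sf Prov}_T}
\newcommand{\Con}{{\sf Con}}
\newcommand{\K}{{\sf K}}
\newcommand{\KD}{{\sf KD}}
\newcommand{\KT}{{\sf KT}}
\newcommand{\KDR}{{\sf KDR}}
\newcommand{\SF}{{\sf F}}
\newcommand{\N}{\mathbb{N}}
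\newcommand{\W}{\mathcal{W}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}

\begin{document}

\maketitle

\begin{abstract}
We characterize the recursively enumerable normal modal logics that are provability logics of Rosser provability predicates.
A consistent r.e.~normal logic is the provability logic of a Rosser predicate of some extension $T$ of Peano Arithmetic if and only if it includes $\KD$ and gains no new theorems when solutions of modal fixed point equations are adjoined.
If the logic with adjoined solutions has the disjunction property, then $T$ can be chosen arbitrarily.
In particular, Kurahashi's logic $\KDR$ and Shavrukov's logic $\SF$ are provability logics of Rosser predicates of $\PA$.
All our predicates are provably closed under modus ponens.
This answers the problems on normal Rosser predicates posed by Kurahashi.
\end{abstract}

\section{Introduction}

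Which normal modal logics are provability logics of Rosser provability predicates?
Let $T$ be a consistent recursively enumerable (r.e.) extension of Peano Arithmetic $\PA$.
The provability logic $\PL(\Pro)$ of a provability predicate $\Pro(x)$ consists of the modal formulas all of whose arithmetical instances are provable in $T$ when $\Box$ is read as $\Pro(x)$.
For the standard predicate of a $\Sigma_1$-sound theory this logic is ${\sf GL}$, by Solovay's theorem \cite{Sol76}.
A Rosser predicate, on the other hand, always validates $\neg\Box\bot$, and its other properties depend on the order in which proofs are listed \cite{GS79}.
Bernardi and Montagna \cite{BM84} and Arai \cite{Ara90} constructed Rosser predicates that validate the distribution axiom, even in the global form
\[
({\bf K'})\qquad \forall x\forall y\,\bigl(\PR(x\mathbin{\dot\to}y)\to(\PR(x)\to\PR(y))\bigr).
\]
The provability logic of such a predicate is a normal extension of $\KD=\K+\neg\Box\bot$.

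Kurahashi \cite{Kur20} proved that $\KD$ itself is the provability logic of a Rosser predicate, and that a single interpretation witnesses completeness.
He also found a Rosser predicate whose logic includes $\KDR=\KD+\Box\neg p\to\Box\neg\Box p$.
He asked whether $\KDR$ can be obtained exactly, and whether the logic
\[
\SF=\KD+\Box p\to\Box((\Box q\to q)\lor\Box p)
\]
of Shavrukov's $\Sigma_2$ predicate \cite{Sha94} can be obtained or at least included.
He further asked for Rosser provability logics in six other positions among the extensions of $\KD$, and whether his theorems are compatible with $({\bf K'})$.
Later work has produced Rosser predicates with further derivability conditions \cite{Kur21} and completeness theorems for many non-normal logics \cite{Kur24,KK23,KK25,KK26}.
In the survey \cite{KK25}, $\KD$ remains the only normal logic listed as complete for a Rosser predicate.

In this paper, we prove one completeness theorem that covers all these questions.
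The diagonal lemma solves every system $E$ of modalized fixed point equations.
Hence adding $E$ to a normal provability logic $L$ cannot yield new theorems in the remaining variables.
We call logics with this property \emph{diagonally closed}, and we show that this is the only obstruction.
\begin{itemize}
\item A consistent r.e.~normal logic is the provability logic of a Rosser predicate of some theory if and only if it includes $\KD$ and is diagonally closed (Corollary \ref{C:some}).
\item If moreover the extension of $L$ by each system $E$ has the disjunction property, then $L$ is the provability logic of a Rosser predicate of every $T$.
Completeness holds uniformly, also for the extensions of $L$ by systems.
For $\Sigma_1$-sound $T$, the hypotheses are necessary for this conclusion (Corollary \ref{C:sound}).
\item For a class of logics containing $\KD$, $\KDR$ and $\SF$, the disjunction property is automatic, so the first characterization holds for each fixed $T$ (Theorem \ref{T:ext}).
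\end{itemize}
All the predicates we construct satisfy $({\bf K'})$.
Two questions are left open: we do not treat logics that are not r.e., and for a fixed $\Sigma_1$-sound $T$ we do not characterize the bare equation $L=\PL(\PR)$ outside the class just mentioned.

Like \cite{GS79,Kur20}, we enumerate the theorems of $T$ until a certain event occurs and then enumerate all formulas in a chosen order.
We do not embed Kripke countermodels.
Instead, a finite description of the modal behaviour of the predicate is maintained and is revised whenever $T$ proves something.
Modal logics with adjoined fixed points go back to Smory\'nski \cite{Smo85}.
The use of r.e.~modal theories with the disjunction property is inspired by the embedding theorem of Shavrukov \cite{Sha93} and Zambella \cite{Zam94}, and Lemma \ref{L:att} adapts the L\"owenheim substitutions used by Ghilardi \cite{Ghi00}.

Section \ref{S:diag} introduces diagonally closed logics, and Section \ref{S:ACT} contains the main theorem.
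In Section \ref{S:app} we answer Kurahashi's questions and determine which Lemmon--Scott axioms can hold for a normal Rosser predicate.

\section{Preliminaries}

The connectives $\neg,\land,\lor,\to$ are primitive, both in modal logic and in the language $\mathcal{L}_A$ of arithmetic.
The modal constant $\bot$ corresponds to $0=1$.
For normal logics, Kripke frames, p-morphisms and filtration, see \cite{CZ97}.

An \emph{atom} is a variable or a formula $\Box B$; atoms of the second kind are \emph{boxed}.
A \emph{valuation} assigns truth values to all atoms and is extended to formulas classically.
Tautological consequence (t.c.) refers to these valuations.
A \emph{$Y$-valuation} is one that satisfies every formula in the set $Y$.
An occurrence of a variable is \emph{guarded} if it lies in the scope of $\Box$.

For a normal logic $L$ and a set $\Delta$ of formulas, $L[\Delta]$ is the closure of $L\cup\Delta$ under modus ponens and necessitation.
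Substitution is not applied to $\Delta$.
The deduction theorem says that
\begin{equation}\label{E:ded}
L[\Delta]\text{ is the set of t.c.'s of }L\cup\{\Box^nD: D\in\Delta,\ n\geq0\}.
\end{equation}
The set $L[\Delta]$ is closed under replacement of equivalents, and a substitution $\sigma$ maps $L[\Delta]$ into $L[\sigma\Delta]$.
We say that $Y=L[\Delta]$ has the \emph{disjunction property} if $\bot\notin Y$ and, for all $n\geq1$, $\Box A_1\lor\dots\lor\Box A_n\in Y$ implies that some $A_i$ is in $Y$.
By compactness, this holds if and only if there is a $Y$-valuation $u$ such that $u(\Box B)=1\iff B\in Y$ for all $B$.
Such a $u$ is a \emph{root} of $Y$.

The letter $T$ stands for a consistent r.e.~extension of $\PA$ in $\mathcal{L}_A$.
We use a standard G\"odel numbering in which $0$ codes nothing and the code of a formula exceeds the codes of its proper subformulas and every $n$ whose numeral $\overline n$ occurs in it.
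Let $\Proof(x,y)$ be a natural primitive recursive formula saying that $y$ is a $T$-proof of $x$, where provably $x\leq y$.
Put $\Prov(x):\equiv\exists y\,\Proof(x,y)$ and $\Con_T:\equiv\neg\Prov(\gdl{0=1})$.

The following definitions are those of \cite{Kur20}.
A formula $\Pro(x)$ of any complexity is a \emph{provability predicate} of $T$ if $\PA\vdash\Pro(\overline n)$ holds exactly for the codes $n$ of theorems of $T$.
A primitive recursive formula $\Prf(x,y)$ is a \emph{proof predicate} of $T$ if
\begin{enumerate}
\item $\PA\vdash\forall x(\Prov(x)\leftrightarrow\exists y\,\Prf(x,y))$,
\item $\Prf$ and $\Proof$ define the same relation between formulas and numbers in the standard model $\N$,
\item $\PA$ proves that for each $y$ there is at most one $x$ with $\Prf(x,y)$.
\end{enumerate}
The associated \emph{Rosser provability predicate} is
\[
\PR(x):\equiv\exists y\,(\Prf(x,y)\land\forall z\leq y\,\neg\Prf(\dot\neg x,z)).
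\]
It is a $\Sigma_1$ provability predicate, and $T\vdash\neg\PR(\gdl{0=1})$.
In $({\bf K'})$, the variables range over codes of formulas.

An \emph{arithmetical interpretation} based on $\Pro(x)$ is a map $f$ from modal formulas to sentences that commutes with the connectives and satisfies $f(\Box A)\equiv\Pro(\gdl{f(A)})$.
Then $\PL(\Pro)$ is the set of $A$ such that $T\vdash f(A)$ for all such $f$.
This set is closed under modus ponens, necessitation and substitution.
The predicate is \emph{normal} if $\K\subseteq\PL(\Pro)$.

\section{Diagonally closed logics}\label{S:diag}

\begin{defn}
A \emph{system} is a finite, possibly empty, set
\[
E=\{x_1\leftrightarrow C_1,\dots,x_n\leftrightarrow C_n\},
\]
where $x_1,\dots,x_n$ are distinct variables all of whose occurrences in $C_1,\dots,C_n$ are guarded.
These variables are \emph{defined} by $E$, and all other variables are \emph{free}.
Let $L$ be a normal logic.
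\begin{enumerate}
\item $L^d$ is the set of formulas $A$ such that $A\in L[E]$ for some system $E$ whose defined variables do not occur in $A$.
\item $L$ is \emph{diagonally closed} if $L^d=L$.
\item $L$ has the \emph{diagonal disjunction property} (DDP) if $L[E]$ has the disjunction property for every system $E$.
\end{enumerate}
\end{defn}

Any assignment of truth values to the boxed atoms and the free variables extends uniquely to a valuation satisfying $E$.
Suppose that $E'$ is a second system whose defined variables do not occur in $E$.
Replacing the unguarded occurrences of $x_i$ in $E'$ by $C_i$ turns $E\cup E'$ into a tautologically equivalent system.
We therefore treat $E\cup E'$ as a system.

\begin{lem}\label{L:clo}
For every normal logic $L$, the set $L^d$ is a diagonally closed normal logic including $L$.
If $L$ is r.e., so is $L^d$.
If $L$ has the DDP, so does $L^d$.
\end{lem}
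\begin{proof}
The defined variables of a system witnessing $A\in L^d$ can be renamed to fresh ones.
After such renaming, closure under modus ponens follows by uniting two systems, and closure under substitution follows by substituting for the free variables of the system.
Closure under necessitation and the claim about enumerability are clear.

Let $E$ be a system and $D_n=\bigwedge_{i\leq n}\Box^i\bigwedge E$.
By \eqref{E:ded}, $A\in L^d[E]$ if and only if $D_n\to A\in L^d$ for some $n$.
By \eqref{E:ded} again, this holds if and only if $A\in L[E\cup E']$ for some system $E'$ whose defined variables occur neither in $E$ nor in $A$.
Since $E\cup E'$ is a system, we obtain $(L^d)^d=L^d$, and the DDP passes from $L$ to $L^d$.
\end{proof}

\begin{prop}\label{P:nec}
If $L$ is normal and $L\subseteq\PL(\Pro)$ for a provability predicate $\Pro(x)$, then $L^d\subseteq\PL(\Pro)$.
In particular, every normal provability logic is diagonally closed.
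\end{prop}
\begin{proof}
Let $E$ witness $A\in L^d$ and let $f$ be an interpretation.
The simultaneous diagonal lemma gives an interpretation $f'$ that agrees with $f$ on the free variables and satisfies $\PA\vdash f'(x_i)\leftrightarrow f'(C_i)$ for all $i$.
It applies because the sentences $f'(x_j)$ enter $f'(C_i)$ only through G\"odel numbers.
The set $\{B:T\vdash f'(B)\}$ includes $L\cup E$ and is closed under modus ponens and necessitation.
So $T$ proves $f'(A)$, which is $f(A)$.
\end{proof}

\begin{lem}\label{L:twin}
Let $L$ be diagonally closed and let $\Delta$ be any set of formulas.
\begin{enumerate}
\item If $A\in L[\Delta\cup E]$ and the variables defined by the system $E$ occur neither in $\Delta$ nor in $A$, then $A\in L[\Delta]$.
\item If $A\in L$, then the result of replacing the unguarded occurrences of a variable in $A$ by $\top$, or by $\bot$, is in $L$.
\item Let $u$ be an $L[\Delta]$-valuation.
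Every $\Delta$-valuation $v$ that agrees with $u$ on boxed atoms is an $L[\Delta]$-valuation.
\end{enumerate}
\end{lem}
\begin{proof}
1. By \eqref{E:ded}, $D\to A\in L[E]$ for a conjunction $D$ of formulas $\Box^nD'$ with $D'\in\Delta$.
Then $D\to A\in L^d=L$.

2. Write $A(B;C)$ for the result of putting $B$ for the unguarded and $C$ for the guarded occurrences of the variable $p$.
Take a new variable $x$ and the system $E=\{x\leftrightarrow(p\lor\neg A(\top;x))\}$.
In $L[E]$, the formula $\neg A(\top;x)$ implies $x$, and $x$ implies $A(\top;x)$ because $A(x;x)\in L$.
Hence $A(\top;x)\in L[E]$, and so $x\leftrightarrow p\in L[E]$.
By replacement, $A(\top;p)\in L[E]$, and thus $A(\top;p)\in L$.
For $\bot$, use the equation $x\leftrightarrow(p\land A(\bot;x))$ in the same way.

3. Let $A\in L$ and replace each unguarded occurrence of a variable in $A$ by its value under $v$.
By 2, the result is true under $u$, so $A$ is true under $v$.
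The formulas $\Box^nD$ with $D\in\Delta$ and $n\geq1$ are boxed atoms true under $u$.
Now apply \eqref{E:ded}.
\end{proof}

\section{The arithmetical completeness theorem}\label{S:ACT}

\begin{defn}
A Rosser provability predicate $\PR(x)$ of $T$ \emph{realizes} a normal logic $L$ if the following hold.
\begin{enumerate}
\item (Soundness) $L\subseteq\PL(\PR)$.
\item (Uniform completeness) For every system $E$ there is a recursive interpretation $f_E$ based on $\PR(x)$ such that, for all $A$,
\[
A\in L[E]\iff T\vdash f_E(A).
\]
Moreover, $f_E(p)$ is $\PA$-equivalent to a $\Sigma_1$ sentence for each free variable $p$.
\item $\PA$ proves $({\bf K'})$.
\end{enumerate}
\end{defn}

The case $E=\emptyset$ shows that then $\PL(\PR)=L$.

\begin{thm}\label{T:main}
Let $L$ be a consistent, r.e., diagonally closed normal logic including $\KD$.
Suppose that
\begin{enumerate}
\item[\rm(a)] $T\vdash\neg\Con_T$, or
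\item[\rm(b)] $L$ has the DDP.
\end{enumerate}
Then some Rosser provability predicate of $T$ realizes $L$.
\end{thm}

We fix $L$, $T$ and one of the two cases.
The first part of the proof is purely modal and ends with Lemma \ref{L:W}.

Divide the variables into three infinite primitive recursive sets $P$, $X$ and $Q$.
The members $p_0,p_1,\dots$ of $P$ are \emph{parameters}, and those of $X$ are \emph{unknowns}.
The set $Q$ is needed only in the proof of Lemma \ref{L:att}; elsewhere the formulas we name are built from $P\cup X$.
List all systems as $E_0,E_1,\dots$, and choose uniformly primitive recursive injective renamings $\rho_e$ of all variables into $P$, with disjoint ranges.
Put $E^*=\bigcup_e\rho_e(E_e)$.
Every finite subset of $E^*$ is a system.
A parameter is \emph{free} if no equation in $E^*$ defines it, and we arrange that this is a primitive recursive property.
By Lemma \ref{L:twin}.1, $L[E^*]$ is consistent and
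\begin{equation}\label{E:copy}
A\in L[E_e]\iff\rho_e(A)\in L[E^*].
\end{equation}

For a formula $\theta$, put $Y(\theta)=L[E^*\cup\{\theta\}]$.
Let $\exists X\theta$ be the disjunction, over all assignments of $\top$ and $\bot$ to the unknowns of $\theta$, of the formulas obtained by substituting these values for the \emph{unguarded} occurrences.
We call $\theta$ \emph{attainable} if there are formulas $\top=\theta_0,\theta_1,\dots,\theta_n=\theta$ such that for each $i<n$,
\[
\theta_{i+1}\to\theta_i\text{ is a tautology}\quad\text{and}\quad\exists X\theta_{i+1}\in Y(\theta_i).
\]
The set of attainable formulas is r.e.

\begin{lem}\label{L:att}
Let $\theta$ be attainable.
\begin{enumerate}
\item If $A\in Y(\theta)$ contains no unknowns, then $A\in L[E^*]$.
In particular, $Y(\theta)$ is consistent.
\item In case {\rm(b)}, there is a $Y(\theta)$-valuation $u$ that makes all free parameters false and satisfies $u(\Box B)=1\iff B\in Y(\theta)$ for all $B$ over $P\cup X$.
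\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta_0,\dots,\theta_n$ be as in the definition, let $\vec x$ list their unknowns, and take equally many variables $\vec q$ from $Q$.
Given truth values of $\vec q$ and of the parameters and boxed atoms occurring in the $\theta_i$, we choose values for $\vec x$ as follows.
Let $i$ be greatest such that $\exists X\theta_i$ is true.
If giving $\vec x$ the values of $\vec q$ makes $\theta_i$ true, choose these values.
Otherwise choose the lexicographically first values that make $\theta_i$ true.
Express the $j$-th chosen value by a Boolean combination $C_j$ of the given atoms.
The equations $x_j\leftrightarrow C_j$ form a system $E$.
Put $Y'=L[E^*\cup E]$.

Since the $\theta_i$ increase in strength, $\exists X\theta_i\to\theta_i$ is a t.c.~of $E$ for every $i$.
If $\theta_i\in Y'$, then $Y(\theta_i)\subseteq Y'$, so $\exists X\theta_{i+1}\in Y'$ and $\theta_{i+1}\in Y'$.
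By induction, $Y(\theta)\subseteq Y'$.
Conversely, substituting $\vec x$ for $\vec q$ turns the equations of $E$ into t.c.'s of $\theta$.
Therefore $Y(\theta)$ and $Y'$ contain the same formulas over $P\cup X$.

Clause 1 now follows from Lemma \ref{L:twin}.1.
For clause 2, note that $Y'$ is the directed union of the sets $L[E'\cup E]$ for finite $E'\subseteq E^*$.
By the DDP, $Y'$ has the disjunction property, and hence a root.
Keep the values of the boxed atoms in this root, make all variables not defined by $E^*\cup E$ false, and evaluate first the defined parameters and then $\vec x$ by their equations.
By Lemma \ref{L:twin}.3 the result is a $Y'$-valuation, and it is as required.
\end{proof}

Enumerate the atoms over $P\cup X$ primitive recursively as $\alpha_0,\alpha_1,\dots$, so that $\Box B$ comes after all atoms occurring in $B$.
A \emph{$k$-formula} is a Boolean combination of $\alpha_0,\dots,\alpha_{k-1}$, and a \emph{$k$-type} is a truth assignment to these atoms.
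The \emph{base} of a type is its restriction to parameters and boxed atoms.
We write $t\res k$ for the restriction of a longer type or a valuation $t$ to a $k$-type.

For a set $S$ of $k$-types, let $\delta_S$ be a $k$-formula true under exactly the members of $S$.
Thus $\exists X\delta_S$ is true under exactly the types that have the same base as some member of $S$.
For $s\in S$, put
\[
S(s)=\{t\in S: t(C)=1\text{ whenever }s(\Box C)=1\}.
\]

\begin{defn}
A nonempty set $S$ of $k$-types is a \emph{position of level $k$} if it satisfies (P1) and, in case (b), also (P2).
Here $\Box B$ ranges over the boxed atoms among $\alpha_0,\dots,\alpha_{k-1}$.
\begin{description}
\item[(P1)] For every $s\in S$, the set $S(s)$ is nonempty, and $s(\Box B)=1$ if and only if $B$ is true throughout $S(s)$.
\item[(P2)] There is $r\in S$ that makes no free parameter true and such that $r(\Box B)=1$ if and only if $B$ is true throughout $S$.
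\end{description}
A set $U$ of $l$-types, where $l\geq k$, is a \emph{cut} of a set $S$ of $k$-types if $\delta_U$ is tautologically equivalent to $\delta_S\land\exists X\delta_U$.
\end{defn}

So a cut strengthens $\delta_S$ only by a condition on bases.
Let $S_0$ be the position of level $0$, whose only member is the empty type.

\begin{lem}\label{L:W}
There is a recursive sequence of finite sets $\W_k$ of positions of level $k$, with $\W_0=\{S_0\}$, such that:
\begin{description}
\item[(W1)] If $S\in\W_k$ and $S'\subseteq S$ has the same set of bases as $S$, then $S'$ has a cut in $\W_k$.
\item[(W2)] Every $S\in\W_k$ has a cut in $\W_{k+1}$.
\item[(W3)] If $A\in L[E^*]$, then for all large $k$, $A$ is true throughout every member of $\W_k$.
\item[(W4)] If a $k$-formula $A$ contains no unknowns and is true throughout some member of $\W_k$, then $A\in L[E^*]$.
\end{description}
\end{lem}
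\begin{proof}
Let $A_0,A_1,\dots$ recursively enumerate the members of $L[E^*]$ over $P\cup X$.
Call a position $S$ of level $k$ \emph{safe} if $\delta_S$ is attainable and each $k$-formula among $A_0,\dots,A_{k-1}$ is true throughout $S$.
Safety is an r.e.~property, and $S_0$ is safe.

We claim that if $S$ is a set of $k$-types with $\theta=\delta_S$ attainable, and $l\geq k$, then
\[
U=\{u\res l: u\text{ is a }Y(\theta)\text{-valuation}\}
\]
is a safe position and a cut of $S$.
An $l$-formula is true throughout $U$ if and only if it is in $Y(\theta)$.
By Lemma \ref{L:att}, $U$ is nonempty, and it satisfies (P2) in case (b).

For (P1), let $s=u\res l$ with $u$ a $Y(\theta)$-valuation, and put $G=\{C:u(\Box C)=1\}$.
Since $Y(\theta)$ includes $\KD$ and is closed under necessitation, $G$ includes $Y(\theta)$, is closed under t.c., and omits $\bot$.
So $G$-valuations exist, and if $s(\Box B)=0$ then one of them falsifies $B$.
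Every $G$-valuation restricts to a member of $U(s)$, and (P1) follows.

Next, $\delta_U\to\theta$ is a tautology and $\delta_U\in Y(\theta)$.
Hence $\delta_U$ is attainable, and $U$ is safe.
To see that $U$ is a cut, let $t$ be an $l$-type that satisfies $\theta$ and has the same base as $u\res l\in U$.
Change the values of $u$ on unknowns to obtain a valuation $v$ with $v\res l=t$.
Then $v$ satisfies $\theta$ and $E^*$, so it is a $Y(\theta)$-valuation by Lemma \ref{L:twin}.3.
Thus $t\in U$, and the claim is proved.

If $S$ is safe and $S'\subseteq S$ has the same bases, then $\delta_{S'}\to\delta_S$ and $\delta_S\to\exists X\delta_{S'}$ are tautologies, so $\delta_{S'}$ is attainable.
By the claim, the sets of all safe positions of the various levels satisfy (W1) and (W2).
Given $\W_k$, enumerate the safe positions of level $k+1$ until the enumerated set satisfies (W1) and contains a cut of each member of $\W_k$, and let $\W_{k+1}$ be this set.
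The search ends because there are only finitely many positions of each level.
Safety gives (W3), and with Lemma \ref{L:att}.1 it gives (W4).
\end{proof}

We do not know that $\PA$ proves this search to terminate, so we use only what has been computed and checked.
Fix a program that prints the sequence of Lemma \ref{L:W}.
Say that $\W_k$ is \emph{available at stage $m$} if $k=0$, or if the program prints $\W_0,\dots,\W_k$ within $m$ steps and these sets pass the following finite test: they consist of positions of the right levels, $\W_0=\{S_0\}$, and (W1) and (W2) hold as far as they concern these sets.
In $\N$, every $\W_k$ eventually becomes available.

We now define a primitive recursive function $g$.
Let $\PRg(x)$ be the Rosser predicate formed from the formula $\Prf_g(x,y)$ saying ``$x=g(y)$ and $x$ is a formula''.
After the construction we shall also define a formula $\pi(x)$, written with an initial universal quantifier.
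By the recursion theorem, the construction may use the G\"odel numbers of $\PRg(x)$ and $\pi(x)$.

Translate modal formulas over $P\cup X$ into $\mathcal{L}_A$ as follows.
The translation commutes with the connectives, sends $\bot$ to $0=1$, sends $p_i$ to $\pi(\overline i)$, and sends $\Box B$ to $\PRg(\gdl{\varphi})$, where $\varphi$ is the translation of $B$.
The unknowns are sent, in order, to all remaining $\mathcal{L}_A$-formulas that are atomic or begin with a quantifier.
By induction on G\"odel numbers, $\PA$ proves that this is a primitive recursive bijection.
\emph{We identify each modal formula with its translation.}

Let $\Gamma_m$ be the finite set of formulas with a $T$-proof smaller than $m$.
A type is \emph{compatible} with $\Gamma_m$ if it extends to a $\Gamma_m$-valuation.
The construction starts with Procedure 1 and the position $S_0$.

\medskip
\noindent\textbf{Procedure 1.}
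At Stage $m$ we are given a position $S_m$, belonging to an available $\W_k$, all of whose members are compatible with $\Gamma_m$.
If $\W_{k+1}$ is available at this stage, let $U_m$ be the least cut of $S_m$ in $\W_{k+1}$.
Otherwise let $U_m=S_m$.
Let $l$ be the level of $U_m$, and put
\[
U_m'=\{t\in U_m: t\text{ is compatible with }\Gamma_{m+1}\}.
\]
\begin{itemize}
\item If $U_m'$ has the same bases as $U_m$, let $S_{m+1}$ be the least cut of $U_m'$ in $\W_l$.
Let $g(m)$ be the formula proved by $m$ if $m$ is a $T$-proof, and $0$ otherwise.
Go to Stage $m+1$.
\item Otherwise, let $s$ be the least member of $U_m$ whose base is not the base of any member of $U_m'$.
We say that the construction \emph{switches} at $m$ with the type $s$, and go to Procedure 2.
\end{itemize}

\noindent\textbf{Procedure 2.}
Let $m,k,l,s$ be as at the switch.
The set $Z=\{t\res k:t\in U_m(s)\}$ is a nonempty subset of $S_m$.
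Let $V$ be the set of $\Gamma_m$-valuations $v$ with $v\res k\in Z$.
Every member of $Z$ extends to a member of $V$.
Take the least $N\geq1$ such that no member of $\Gamma_m$ and none of $\alpha_0,\dots,\alpha_{l-1}$ has a subformula of the form $\neg^N\psi$.

By recursion on $\varphi$, define $v\Vdash\varphi$ for $v\in V$, together with
\[
F=\{\varphi: v\Vdash\varphi\text{ for all }v\in V\}.
\]
Atoms are evaluated by $v$ and connectives classically, with one exception:
\[
\text{if $\varphi$ has the form $\neg^N\psi$, then}\quad v\Vdash\neg\varphi\iff\varphi\notin F.
\]
Only finitely many atoms matter for each $\varphi$, so $F$ is primitive recursive.
It has the following properties.
\begin{description}
\item[(F1)] $F$ is closed under modus ponens, and it never contains both $\varphi$ and $\neg\varphi$.
\item[(F2)] For every $\varphi$, one of $\neg^N\varphi$ and $\neg^{N+1}\varphi$ is in $F$.
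\item[(F3)] $\Gamma_m\subseteq F$, and $B\in F\iff s(\Box B)=1$ for each atom $\Box B$ in the domain of $s$.
\end{description}
The first two are immediate from the definition and $V\neq\emptyset$.
The formulas in (F3) are evaluated classically by the choice of $N$, which gives $\Gamma_m\subseteq F$.
Each $B$ in (F3) is a $k$-formula because $l\leq k+1$.
So $B\in F$ if and only if $B$ is true throughout $Z$, and by (P1) this means $s(\Box B)=1$.

For a formula $\varphi$, take the least $n\geq0$ with $\neg^n\varphi\in F$, and call the sequence $\neg^n\varphi,\neg^{n-1}\varphi,\dots,\varphi$ the \emph{block} of $\varphi$.
Let $g(m),g(m+1),\dots$ run through the blocks of all formulas $\varphi$, in the order of the G\"odel numbers of the $\varphi$.
This completes the definition of $g$.

\medskip

A position \emph{occurs} if it is one of the $S_m$ or $U_m$ that are defined.
In the sequence $S_0,U_0,S_1,U_1,\dots$, every member of a position restricts to a member of each earlier position.

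It remains to define $\pi(x)$.
A type $t$ is \emph{box-correct} if $t(\Box B)=1\iff\PRg(\gdl{B})$ for all boxed atoms in its domain.
An assignment $h$ to $p_0,\dots,p_{n-1}$ is \emph{good} if every $U_m$ that occurs contains a box-correct type that makes no free parameter true and agrees with $h$ on their common domain.
Let $\pi(i)$ say that one of the following holds:
\begin{itemize}
\item the construction switches with a type $s$ such that $s(p_i)=1$;
\item it never switches, $p_i$ is not free, and the lexicographically least good assignment to $p_0,\dots,p_i$ exists and makes $p_i$ true.
\end{itemize}
For free $p_i$, the sentence $\pi(\overline i)$ is $\PA$-equivalent to a $\Sigma_1$ sentence.
A type $t$ is \emph{correct} if it is box-correct and $t(p_i)=1\iff\pi(i)$ for all parameters in its domain.
Let $\Phi$ be the sentence saying that every position that occurs contains a correct type.

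\begin{lem}\label{L:basic}
$\PA$ proves the following.
\begin{enumerate}
\item If there is no switch, then $\Con_T$ holds, and $\PRg(x)\leftrightarrow\Prov(x)$ for all $x$.
\item If there is a switch with the type $s$, then $\PRg(x)\leftrightarrow x\in F$ for all $x$, the type $s$ is correct, and $\Phi$ holds.
\end{enumerate}
Consequently, $\PA$ proves $({\bf K'})$ for $\PRg(x)$.
\end{lem}
\begin{proof}
We argue in $\PA$.

1. Every $S_m$ is nonempty, so every $\Gamma_m$ is satisfiable, and $T$ is consistent.
Also $g$ enumerates the theorems of $T$, so it never outputs both a formula and its negation.

2. Let $m$ be the stage of the switch.
The formulas output by Procedure 1 are those in $\Gamma_m\subseteq F$.
The first entry of each block is in $F$, and its other entries are not.
If $\psi\notin F$, then every output of $\psi$ is therefore immediately preceded by an output of $\neg\psi$.
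So $\PRg(\gdl\psi)$ fails.

Let $\psi\in F$.
Then $\neg\psi\notin F$, so Procedure 1 does not output $\neg\psi$.
In a block, $\neg\psi$ is either last or followed by $\psi$, and the latter is impossible because only the first entry is in $F$.
So $\neg\psi$ appears only in its own block, which comes after the block of $\psi$.
Thus $\PRg(\gdl\psi)$ holds.

By (F3) and the definition of $\pi$, the type $s$ is correct.
Its restrictions witness $\Phi$.

Finally, $({\bf K'})$ follows from 1, 2 and (F1).
\end{proof}

\begin{lem}\label{L:prov}
$\PA+\Prov(\gdl\Phi)$ proves the following.
\begin{enumerate}
\item $T\vdash\delta_U$ for every position $U$ that occurs.
\item If there is a switch, then $T$ is inconsistent.
\end{enumerate}
\end{lem}
\begin{proof}
We argue in $\PA+\Prov(\gdl\Phi)$.
For each finite set $U$ of $k$-types, $T$ proves that ``$U$ contains a correct type'' is equivalent to the sentence $\exists X\delta_U$.
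This is obtained by writing out the finitely many conditions in the definition of correctness.
If $U$ occurs, then $T$ proves that it occurs, by formalized $\Sigma_1$-completeness.
Since $T\vdash\Phi$, we get
\begin{equation}\label{E:base}
T\vdash\exists X\delta_U\quad\text{for every position $U$ that occurs.}
\end{equation}

1. We use induction along the construction.
The formula $\delta_{S_0}$ is a tautology.
Suppose $T\vdash\delta_{S_m}$.
As $U_m$ is a cut of $S_m$, \eqref{E:base} gives $T\vdash\delta_{U_m}$.
The formula $\delta_{U_m'}$ is a t.c.~of $\Gamma_{m+1}\cup\{\delta_{U_m}\}$, so $T\vdash\delta_{U_m'}$.
If $S_{m+1}$ is defined, it is a cut of $U_m'$, and \eqref{E:base} gives $T\vdash\delta_{S_{m+1}}$.

2. Suppose that the construction switches at $m$ with the type $s$.
Then $T$ proves this $\Sigma_1$ fact.
By Lemma \ref{L:basic}.2, $T$ proves that $s$ is correct, that is, $T\vdash\exists X\delta_{\{s\}}$.
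As just shown, $T\vdash\delta_{U_m'}$.
No member of $U_m'$ has the base of $s$, so these two formulas contradict each other propositionally.
\end{proof}

\begin{lem}\label{L:Phi}
$T\vdash\Phi$.
\end{lem}
\begin{proof}
In case (a), $T$ proves that there is a switch by Lemma \ref{L:basic}.1, and so $T\vdash\Phi$ by Lemma \ref{L:basic}.2.

In case (b), by L\"ob's theorem it suffices to prove $\Phi$ in $\PA+\Prov(\gdl\Phi)$.
We argue there.
By Lemma \ref{L:basic}.2, we may assume that there is no switch.

We first show that the empty assignment is good.
Fix $m$, and let $l$ be the level of $U_m$.
For $n>m$, the finite sets $\{t\res l:t\in S_n\}$ decrease, so they are constant from some $n>m$ on.
For this $n$ and every $l$-formula $B$,
\[
T\vdash B\iff B\text{ is true throughout }S_n.
\]
The implication from right to left holds by Lemma \ref{L:prov}.1.
Conversely, if $T\vdash B$, then $B\in\Gamma_{n'}$ for some $n'\geq n$.
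The members of $S_{n'}$ are compatible with $\Gamma_{n'}$, so $B$ is true throughout $S_{n'}$, and hence throughout $S_n$.
Let $r\in S_n$ be given by (P2).
Then $r\res l$ belongs to $U_m$ and makes no free parameter true.
It is box-correct by the displayed equivalence and Lemma \ref{L:basic}.1.
So the empty assignment is good.

Every good assignment $h$ has a good extension to the next parameter.
Otherwise its two extensions fail for some $U_{m_0}$ and $U_{m_1}$.
A type in $U_{\max(m_0,m_1)}$ witnessing the condition for $h$ agrees with one of the extensions, and its restrictions give a contradiction.
Hence the least good assignments of all lengths exist and extend one another.
Given $m$, take such an assignment covering the parameters in the domain of the types in $U_m$.
A member of $U_m$ witnessing its goodness is correct, by the definition of $\pi$.
Its restriction is a correct member of $S_m$.
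Thus $\Phi$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:Phi}, $\PA\vdash\Prov(\gdl\Phi)$.
So both statements of Lemma \ref{L:prov} are theorems of $\PA$, and are true in $\N$.

If there is no switch, $g$ lists the $T$-proofs in their original order.
If there is a switch, $g$ outputs all formulas and $T$ is inconsistent.
Hence $\PA\vdash\forall x(\Prov(x)\leftrightarrow\exists y\,\Prf_g(x,y))$.
In $\N$ there is no switch, since $T$ is consistent.
Therefore $\Prf_g$ is a proof predicate of $T$, and $\PRg(x)$ is a Rosser provability predicate.
It satisfies $({\bf K'})$ by Lemma \ref{L:basic}.

In $\N$, the levels of the $S_m$ tend to infinity.
If $A\in L[E^*]$, then by (W3) $A$ is a t.c.~of some $\delta_{S_m}$, so $T\vdash A$ by Lemma \ref{L:prov}.1.
Under our identification, every arithmetical interpretation of a theorem of $L$ is a substitution instance of that theorem, and so belongs to $L\subseteq L[E^*]$.
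This proves soundness.

Conversely, suppose that $A$ contains no unknowns and $T\vdash A$.
For large $m$, we have $A\in\Gamma_m$, and $A$ is a $k$-formula for the level $k$ of $S_m$.
Then $A$ is true throughout $S_m$, and (W4) gives $A\in L[E^*]$.
Let $f_{E_e}(A)$ be the translation of $\rho_e(A)$.
This is a recursive arithmetical interpretation, and it sends the free variables to sentences $\pi(\overline i)$ with $p_i$ free.
By \eqref{E:copy}, $T\vdash f_{E_e}(A)$ if and only if $A\in L[E_e]$.
\end{proof}

\begin{cor}\label{C:some}
For a consistent r.e.~normal logic $L$, the following are equivalent.
\begin{enumerate}
\item $L$ includes $\KD$ and is diagonally closed.
\item Every $T$ with $T\vdash\neg\Con_T$ has a Rosser provability predicate realizing $L$.
\item $L$ is the provability logic of a Rosser provability predicate of some $T$.
\item $L$ includes $\KD$ and is the provability logic of some provability predicate of some $T$.
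\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{T:main} gives $(1\Rightarrow2)$.
For $(2\Rightarrow3)$, take $T=\PA+\neg\Con_\PA$.
The implication $(3\Rightarrow4)$ is clear, and $(4\Rightarrow1)$ is Proposition \ref{P:nec}.
\end{proof}

\begin{cor}\label{C:sound}
Let $T$ be $\Sigma_1$-sound.
A normal logic $L$ is realized by a Rosser provability predicate of $T$ if and only if it is r.e., includes $\KD$, is diagonally closed, and has the DDP.
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{T:main}.
Suppose that $\PR(x)$ realizes $L$.
Then $L$ is r.e.~because $f_\emptyset$ is recursive, and the next two conditions follow from $L=\PL(\PR)$.
Each $L[E]$ is consistent because $T$ is.
If $\bigvee_i\Box A_i\in L[E]$, then $T$ proves $\bigvee_i\PR(\gdl{f_E(A_i)})$.
By $\Sigma_1$-soundness one disjunct is true, so $T\vdash f_E(A_i)$ and $A_i\in L[E]$ for some $i$.
\end{proof}

\begin{rem}
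Theorem \ref{T:main} fails if both (a) and (b) are dropped.
Let $L=\KD+\Box p\lor\Box\neg p$, which is the logic of $\omega$ with the successor relation.
Given values of the free variables on this frame, a system can be solved at the first $n$ points by backward recursion, and hence everywhere by compactness.
So $L$ is diagonally closed, and it is a Rosser provability logic of $\PA+\neg\Con_\PA$.
It is not a Rosser provability logic of any $\Sigma_1$-sound theory, since that theory would be complete.
\end{rem}

\begin{rem}
The assumption $\KD\subseteq L$ was needed only to obtain a predicate of Rosser's form.
Without it, omit the requirement $S(s)\neq\emptyset$ from (P1), let $F$ be the set of formulas classically true under all $v\in V$, and replace $\PRg(x)$ by the $\Sigma_1$ formula
\begin{quote}
``$x\in\Gamma_m$ for some stage $m$ reached by Procedure 1, or there is a switch and $x\in F$''.
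\end{quote}
Then (F3) still holds, Lemma \ref{L:basic} is immediate, and Lemmas \ref{L:prov} and \ref{L:Phi} and the proofs of soundness and completeness are unchanged.
Thus a consistent r.e.~normal logic is the provability logic of a provability predicate of some theory if and only if it is diagonally closed, and the predicate can then be taken $\Sigma_1$.
The general question of which logics are provability logics is Problem 2.2 of \cite{Kur24}.
\end{rem}

\section{The normal modal logics $\KDR$, $\SF$ and their neighbours}\label{S:app}

To apply Theorem \ref{T:main} to an arbitrary $T$, we need ways to verify its two modal hypotheses.
We begin with the DDP.
The following term is borrowed from a related notion for transitive logics \cite{Jer05}.

\begin{defn}
A normal logic $L$ is \emph{extensible} if it is obtained from $\KD$ by adding axioms of the form $\Box A\to\Box B$ with $B\in L[\{A\}]$.
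\end{defn}

Axioms $\neg\Box A$ are also allowed: such an axiom is equivalent to $\Box A\to\Box\bot$, and it puts $\bot$ into $L[\{A\}]$.
The logics $\KD$, $\KDR$ and $\SF$ are extensible, because $\neg\Box p\in\KD[\{\neg p\}]$ and $\Box p\in\KD[\{p\}]$.

\begin{thm}\label{T:ext}
Let $L$ be an r.e.~extensible logic and let $T$ be arbitrary.
Some Rosser predicate $\PR(x)$ of $T$ satisfies $L\subseteq\PL(\PR)$ if and only if $L^d$ is consistent.
In that case $L^d$ is the least such provability logic, and it is realized by a Rosser predicate of $T$.
In particular, $L$ is the provability logic of a Rosser predicate of $T$ if and only if it is consistent and diagonally closed.
\end{thm}
\begin{proof}
By Proposition \ref{P:nec}, every provability logic including $L$ includes $L^d$.
By Lemma \ref{L:clo} and Theorem \ref{T:main}, it suffices to show that $L$ has the DDP when $L^d$ is consistent.

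Let $E$ be a system; then $\bot\notin L[E]$.
Take a valuation $u$ satisfying $E$ such that $u(\Box B)=1\iff B\in L[E]$.
The set $L[E]$ is generated by modus ponens and necessitation from $E$ and the substitution instances of the axioms of $L$.
Instances of the axioms of $\KD$ are true under $u$ because $L[E]$ is consistent and closed under modus ponens.
An instance $\Box A'\to\Box B'$ of an added axiom is true because $B'\in L[\{A'\}]$.
Conclusions of necessitation are true by the definition of $u$.
Hence $u$ is a root of $L[E]$.
\end{proof}

We turn to diagonal closure.
A \emph{cover} of a finite serial frame $(W,\prec)$ is a finite frame $(W',\prec')$ with maps $h:W'\to W$ and $b\mapsto\hat b$ from $W$ to $W'$ such that
\[
h(\hat b)=b,\qquad w\prec'w'\Rightarrow h(w)\prec h(w'),\qquad h(w)\prec b\Rightarrow w\prec'\hat b.
\]
Then $(W',\prec')$ is serial and $h$ is a surjective p-morphism.
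The next lemma solves systems in covers by Brouwer's fixed point theorem.
A topological fixed point theorem was applied to self-reference, in a probabilistic setting, in \cite{CYHB}.

\begin{lem}\label{L:cover}
If a normal logic $L$ is valid in all covers of a finite serial frame $(W,\prec)$, then $L^d$ is valid in $(W,\prec)$.
\end{lem}
\begin{proof}
Let $E$ witness $A\in L^d$, and fix a model on $(W,\prec)$.
Let $\Sigma$ be the set of truth assignments to the boxed subformulas of $E$, and put $n=|\Sigma|$.
A pair $(a,\sigma)\in W\times\Sigma$ determines truth values for all variables and all subformulas of $E$: free variables are evaluated at $a$, boxed formulas by $\sigma$, and defined variables by their equations.
For $Z\subseteq W\times\Sigma$, let $\beta(Z)\in\Sigma$ make $\Box B$ true just when $B$ is true under all pairs in $Z$.

Let $C$ be the compact convex set of functions $\mu:W\times\Sigma\to[0,1]$ with $\sum_\sigma\mu(a,\sigma)=1$ for every $a$.
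For $\mu\in C$ and $0<t<1/n$, put
\begin{align*}
Z(\mu,a,t)&=\{(b,\tau):a\prec b\text{ and }\mu(b,\tau)>t\},\\
\mu^*(a,\sigma)&=n\cdot\lambda\{t\in(0,1/n):\beta(Z(\mu,a,t))=\sigma\},
\end{align*}
where $\lambda$ is Lebesgue measure.
Then $\mu^*\in C$.
If $\mu$ and $\nu$ differ by at most $\varepsilon$ everywhere, then $Z(\mu,a,t)=Z(\nu,a,t)$ outside a set of $t$ of measure at most $|W|n\varepsilon$.
So $\mu\mapsto\mu^*$ is continuous, and it has a fixed point $\mu$.

Put $W'=\{(a,\sigma):\mu(a,\sigma)>0\}$ and $h(a,\sigma)=a$.
For each $(a,\sigma)\in W'$, since $\mu=\mu^*$, we can choose $t\in(0,1/n)$ with $\beta(Z(\mu,a,t))=\sigma$.
Let the successors of $(a,\sigma)$ be the members of this set $Z(\mu,a,t)$.
For $b\in W$, choose $\hat b=(b,\tau)$ with $\mu(b,\tau)\geq1/n$.
This defines a cover.

Evaluate the variables at $(a,\sigma)$ as the pair prescribes.
By induction, each subformula of $E$ has at $(a,\sigma)$ the truth value that the pair prescribes.
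So $E$ is true at every point of the cover, and hence so is $A\in L[E]$.
Since $A$ contains only free variables and $h$ is a surjective p-morphism, $A$ is true throughout the original model.
\end{proof}

We use the following formulas, where $j,l\geq1$ and $k\geq0$.
Each is valid in all frames satisfying the condition beside it.
\begin{align*}
G_{j,k,l}&:\ \Box^jp\to\Box^k\Diamond^lp
&&x\prec^ky\Rightarrow\exists z\,(x\prec^jz\ \&\ y\prec^lz),\\
H&:\ \Box p\to\Box(\Box q\to\Diamond\Diamond(p\land q))
&&x\prec y\Rightarrow\exists z\,(x\prec z\ \&\ y\prec z\ \&\ y\prec^2z).
\end{align*}
These conditions pass from a frame to its covers: project $x$ and $y$ by $h$, find the required paths, and replace each later point $b$ on them by $\hat b$.
Hence:
\begin{itemize}
\item[$(*)$] If $L$ is $\KD$ plus some of these formulas, then $L^d$ is valid in every finite serial frame satisfying the corresponding conditions.
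\end{itemize}
The one-point reflexive frame satisfies all the conditions, so every such $L^d$ is consistent.
Note that $\KDR=\KD+G_{1,1,1}$.

\begin{thm}\label{T:KDR}
For every $T$, each of $\KD$, $\KDR$ and $\SF$ is realized by a Rosser provability predicate of $T$.
\end{thm}
\begin{proof}
By Theorem \ref{T:ext}, we only need diagonal closure.
The logic $\KD$ is complete for finite serial frames.
The logic $\KDR$ is complete for serial frames satisfying the condition for $G_{1,1,1}$ \cite[Section 4]{Kur20}.
Seriality and this condition are preserved by the finest filtration, so finite frames suffice.
Thus both logics are diagonally closed by $(*)$.
Shavrukov \cite{Sha94} proved that $\SF$ is the provability logic of a $\Sigma_2$ provability predicate of $\PA$.
So $\SF$ is diagonally closed by Proposition \ref{P:nec}.
\end{proof}

This answers Kurahashi's questions about $\KDR$, $\SF$ and $({\bf K'})$.
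The next corollary answers the remaining ones.
Let $\KT=\K+\Box p\to p$, and let $M=\KT\cap{\sf KD4}\cap{\sf KD5}$.
We use two facts from \cite[Section 4]{Kur20}: $\KDR\subseteq\SF\subseteq\KT\cap{\sf KD4}$, and no Rosser provability logic includes $M$.

\begin{cor}
For every $T$ and each of the following conditions, some logic $\Lambda$ satisfying the condition is realized by a Rosser provability predicate of $T$.
\begin{enumerate}
\item $\KD\subsetneq\Lambda\subsetneq\KDR$.
\item $\KD\subsetneq\Lambda$, and $\Lambda$ is incomparable with $\KDR$.
\item $\KDR\subsetneq\Lambda$, $\Lambda\nsubseteq M$ and $\Lambda\nsubseteq\SF$.
\item $\KDR\subsetneq\Lambda\subsetneq\SF$.
\item $\KDR\subsetneq\Lambda\subsetneq M$.
\end{enumerate}
\end{cor}
\begin{proof}
In 1--4 we take $\Lambda=L^d$, where $L$ is, respectively,
\[
\KD+G_{1,0,2},\qquad\KD+G_{1,2,1},\qquad\KDR+G_{1,2,1},\qquad\KDR+H.
\]
These logics are extensible.
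Indeed, $G_{1,0,2}$ is equivalent to $\neg\Box(p\land\Box\neg p)$, we have $\Box\Diamond p\in\KD[\{p\}]$, and $\Box q\to\Diamond\Diamond(p\land q)\in\KDR[\{p\}]$ because $G_{1,0,2}\in\KDR$.
By $(*)$ and Theorem \ref{T:ext}, each $\Lambda$ is realized.

1. We have $\Lambda\subseteq\KDR^d=\KDR$.
The irreflexive two-element cycle refutes $G_{1,0,2}$, so $\Lambda\neq\KD$.
The frame with the edges $0\prec1,2$, $1\prec3$, $2\prec2$ and $3\prec3$ satisfies the condition for $G_{1,0,2}$ and refutes $G_{1,1,1}$ at $0$.
By $(*)$, $\Lambda\neq\KDR$.

2 and 3. The reflexive frame whose other edges are $0\prec1$ and $1\prec2$ refutes $G_{1,2,1}$ at $0$.
So this formula is not in $\KT$, and hence not in $\KDR$, $\SF$ or $M$.
This proves 3.
The irreflexive two-element cycle satisfies the condition for $G_{1,2,1}$ and refutes $G_{1,1,1}$, so 2 follows by $(*)$.

4. Let $D$ be the conjunction of the formulas $\Box B\to B$ for $B$ equal to $q$, $\neg(p\land q)$ and $\neg\Diamond(p\land q)$.
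Then $\SF$ proves $\Box p\to\Box(p\land(D\lor\Box p))$.
In $\KDR$, both $p\land D$ and $\Box p$ imply $\Box q\to\Diamond\Diamond(p\land q)$.
Hence $H\in\SF$, and $\Lambda\subseteq\SF^d=\SF$.

The frame with the edges $0\prec1,2,4$, $1\prec2,3$, $2\prec3,4$, $3\prec3$ and $4\prec4$ validates $\KDR$.
It refutes $H$ at $0$ when $p$ is true at $1,2,4$ and $q$ at $2,3$.
So $\Lambda\neq\KDR$.
The frame with the edges $0\prec1$, $1\prec2$ and $i\prec3$ for all $i\leq3$ satisfies the conditions for $G_{1,1,1}$ and $H$.
It refutes the axiom of $\SF$ at $0$ when $p$ is true at $1,3$ and $q$ at $2,3$.
By $(*)$, $\Lambda\neq\SF$.

5. Take $\Lambda=\SF$, which properly includes $\KDR$ by 4.
Since ${\sf KD5}\vdash\Box(\Box q\to q)$, we have $\SF\subseteq M$.
The inclusion is proper because $\SF$ is a Rosser provability logic.
\end{proof}

Our last application also uses Theorem \ref{T:main} beyond the extensible logics.
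Consider the Lemmon--Scott axioms $\Diamond^i\Box^jp\to\Box^k\Diamond^lp$.
Exchanging $(i,j)$ with $(k,l)$ gives an equivalent axiom, so we may assume $i\leq k$.

\begin{thm}
Let $T$ be $\Sigma_1$-sound and let $i\leq k$.
The formula $\Diamond^i\Box^jp\to\Box^k\Diamond^lp$ belongs to the provability logic of some normal Rosser predicate of $T$ if and only if $i=0$ and one of the following holds:
\begin{enumerate}
\item $j\geq1$ and $l\geq1$;
\item $l=0$, and either $1\leq k\leq j$ or $j=k=0$.
\end{enumerate}
\end{thm}
\begin{proof}
$(\Leftarrow)$ In case 1, let $L=\KD+G_{j,0,l}+G_{j,k,l}$.
The first added axiom is equivalent to $\neg\Box(\Box^{j-1}p\land\Box^{l-1}\neg p)$, and it puts $\Diamond^lp$ into $L[\{\Box^{j-1}p\}]$.
So $L$ is extensible, and $(*)$ and Theorem \ref{T:ext} apply.

In case 2 the formula belongs to $L=\KD+\Box\Box p\to\Box p$.
By Lemma \ref{L:clo} and Theorem \ref{T:main}, it suffices to show that $L$ has the DDP.
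The argument is in the style of Friedman and Sheard \cite{FS87}.
Given a system $E$, let $Y_n$ be the set of t.c.'s of $L\cup\{\Box^tD:D\in E,\ t<n\}$, so that $L[E]=\bigcup_nY_n$.
We show by induction that $Y_n$ is consistent and closed under the rule $\Box B/B$.
This holds for $Y_0=L$, since $L$ is complete for dense serial frames, and adding a reflexive point that sees all points preserves this class.

Assume it for $Y_n$, and take a valuation $u$ satisfying $E$ with $u(\Box B)=1\iff B\in Y_n$.
As in the proof of Theorem \ref{T:ext}, $u$ satisfies $L$; the density axiom holds by closure under the rule.
It also satisfies $\Box^tD$ for $D\in E$ and $t\leq n$.
So $u$ is a $Y_{n+1}$-valuation.
Hence $Y_{n+1}$ is consistent, and $\bigvee_r\Box A_r\in Y_{n+1}$ implies $A_r\in Y_n$ for some $r$.
This completes the induction and also proves the disjunction property for $L[E]$.

$(\Rightarrow)$ Suppose that the formula is in a normal Rosser provability logic $\Lambda$ of $T$.
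Then $\Lambda$ is consistent, includes $\KD$, and is diagonally closed.

If $i\geq1$, then $\Box^i\Diamond^j\neg p\lor\Box^k\Diamond^lp\in\Lambda$ with $k\geq1$.
By repeated use of $\Sigma_1$-soundness, for every sentence $\varphi$ the theory $T$ proves the interpretation of $\Diamond^j\neg p$ or that of $\Diamond^lp$, with $p$ read as $\varphi$.
The first is impossible if $T\vdash\varphi$, and the second is impossible if $T\vdash\neg\varphi$.
Searching for a proof of either one would recursively separate the provable from the refutable sentences, which is impossible.
So $i=0$.

If $j=0$ and $k+l\geq1$, then Lemma \ref{L:twin}.2 gives $\Box^k\Diamond^lp\in\Lambda$.
If $j\geq1$ and $k=l=0$, it gives $\neg\Box^jp\in\Lambda$.
Substituting $\bot$ or $\top$ for $p$ yields a contradiction in each case.

The remaining case is $l=0$ and $1\leq j<k$.
Put $\boxtimes A=\bigwedge_{j\leq t<k}\Box^tA$.
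In $\Lambda$, this formula implies $\Box^tA$ for every $t\geq j$, and hence implies $\boxtimes\boxtimes A$.
Let $E=\{x\leftrightarrow\neg\boxtimes x\}$.
Then $\boxtimes x\to\boxtimes\neg x$ is in $\Lambda[E]$, and so, successively, are $\neg\boxtimes x$, $x$ and $\boxtimes x$.
This contradicts the consistency of $\Lambda^d=\Lambda$.
\end{proof}

Corollary \ref{C:sound} needs completeness to be uniform for every system, and Corollary \ref{C:some} needs $L$ to be r.e.
We end with the questions that these restrictions leave.

\begin{prob}\leavevmode
\begin{enumerate}
\item Which r.e.~normal logics that are not extensible have the form $\PL({\sf Pr}^R_\PA)$?
Is the answer the same for all $\Sigma_1$-sound theories?
\item Is there a normal Rosser provability predicate whose provability logic is not r.e.?
\end{enumerate}
\end{prob}

\end{document}
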